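\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repcircle}{Theorem \ref{thm:circle}}
\newtheorem*{replinear}{Theorem \ref{thm:linear}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\ehr}{\mathsf{ehr}}
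\DeclareMathOperator{\CF}{\mathsf{CF}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\newcommand{\defterm}[1]{\emph{\textbf{#1}}}

\title{Ehrhart Coefficients of Prism Slices and Transportation Polytopes Through Signed Chain Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slices of prisms are the transportation polytopes with two rows.
Their Ehrhart coefficients are governed by the weighted Lah numbers, which count chain forests by weight.
Ferroni and McGinnis (2022) conjectured that the generating polynomials of these numbers have all of their roots on the unit circle.
We prove this conjecture, along with a multivariate strengthening and an interlacing property.
For transportation polytopes with more rows, the best-known positivity problem is Stanley's conjecture that Birkhoff polytopes are Ehrhart positive.
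We do not resolve that conjecture, but we settle it in degree one: the linear Ehrhart coefficient of every transportation polytope is a positive sum over pairs of chain forests.
For the $n$th Birkhoff polytope this coefficient equals $\sum_{k<n}(n-k)/k^2$.
Both proofs start from a signed expansion and regroup its terms according to chain forests.
\end{abstract}

\maketitle

\section{Introduction}

Nonnegative integer matrices with prescribed row and column sums are classical objects in enumeration and statistics.
They are the lattice points of transportation polytopes.
In this paper we prove a conjecture arising from the Ehrhart theory of transportation polytopes with two rows, and we compute the linear Ehrhart coefficient for any number of rows.

For a lattice polytope $P\subset\R^d$, the function $\ehr_P(t):=|tP\cap\Z^d|$ agrees on positive integers with a polynomial of constant term $1$, the \defterm{Ehrhart polynomial} of $P$ \cite{Ehr}.
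We call $P$ \defterm{Ehrhart positive} if all of the coefficients are positive.
Let $\alpha\in\Z_{\geq0}^m$ and $\beta\in\Z_{\geq0}^n$ have the same sum.
The \defterm{transportation polytope} $\T(\alpha,\beta)$ is the lattice polytope of nonnegative real $m\times n$ matrices with row sums $\alpha$ and column sums $\beta$.
When $m=n$ and every margin is $1$, it is the \defterm{Birkhoff polytope} $\mathcal B_n$.
When $m=2$, keeping only the first row identifies it with a \defterm{slice of a prism},
\[
\mathcal R_{r,\bc}=\{x\in\R^n:\ 0\leq x_i\leq c_i,\ x_1+\dots+x_n=r\}.
\]
The choice $\bc=(1,\dots,1)$ gives the hypersimplex.
For a vector $\bc$ and a set $S$ of indices, we write $\bc(S)=\sum_{i\in S}c_i$.

Ferroni proved that hypersimplices are Ehrhart positive by expressing their coefficients through weighted counts of chain forests \cite{Fer}.
Ferroni and McGinnis extended this to all slices of prisms \cite{FM}.
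For $\bc\in\Z_{>0}^n$, the \defterm{weighted Lah number} $W(q,n,k,\bc)$ counts the ways to choose a permutation of $[n]$ with $k$ cycles and give each cycle $C$ an integer weight $0\leq w(C)<\bc(C)$, so that the weights add up to $q$.

\begin{theorem}[\cite{FM}]\label{thm:FM}
Let $\bc\in\Z_{>0}^n$, $0<r<\bc([n])$, and $1\leq k\leq n$. Then
\[
[t^{k-1}]\ehr_{\mathcal R_{r,\bc}}(t)=\frac1{(n-1)!}\sum_{q=0}^{r-1}W(q,n,k,\bc)\,A(k-1,r-1-q),
\]
where $A(a,b)$ is the number of permutations of $[a]$ with $b$ descents.
\end{theorem}

\noindent Thus the single polynomial
\[
p_{k,\bc}(z):=\sum_{q\geq0}W(q,n,k,\bc)\,z^q,
\]
which we call a \defterm{weighted Lah polynomial}, determines the coefficient of $t^{k-1}$ for all slices of the prism at once.
Ferroni and McGinnis made the following prediction about it.

\begin{conjecture}[Ferroni and McGinnis \cite{FM}]\label{conj:circle}
For all $\bc\in\Z_{>0}^n$ and $1\leq k\leq n$, every complex root of $p_{k,\bc}(z)$ lies on the unit circle.
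\end{conjecture}

The case $\bc=(1,\dots,1)$ was raised earlier by Ferroni and discussed on MathOverflow.
We know of no previous proof of the conjecture.
Our first main result confirms it and describes how the roots move with $k$.

\begin{theorem}\label{thm:circle}
Conjecture \ref{conj:circle} holds.
Moreover, for $1\leq k<n$, the zeros and poles of the rational function $(1-z)p_{k+1,\bc}(z)/p_{k,\bc}(z)$ are simple and alternate around the unit circle.
\end{theorem}

\noindent We deduce this from a stronger statement in $n$ independent variables (Proposition \ref{prop:polydisc}).

Our starting point is an idea of Deligeorgaki, McGinnis, and Vindas-Mel\'endez \cite{DMV}.
To prove that panhandle matroids are Ehrhart positive, they read an alternating sum as a signed count of chain forests in which a set $A$ of elements is distinguished, and then cancelled terms until only weighted forests remained.
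We use this passage in the opposite direction and keep track of the set $A$.
The signed count turns out to be a symmetric multiaffine polynomial that does not depend on $\bc$, and its zeros can be located.

We then turn to transportation polytopes with any number of rows.
Ehrhart positivity is now known for lattice path matroids \cite{FMP2} and, more generally, for polypositroids \cite{LS}, but these results do not cover general transportation polytopes.
In particular, Stanley's conjecture that $\mathcal B_n$ is Ehrhart positive (see \cite{Liu}) is open.
The polynomials $\ehr_{\mathcal B_n}(t)$ have been computed for $n\leq9$ \cite{BP}.
De Loera, Liu, and Yoshida \cite{DLY} gave a formula for all of their coefficients, but it involves cancellation and does not show their signs.
Our second main result is a cancellation-free formula in degree one.
In its statement, $\CF(0,n,2)$ is the set of chain forests of $[n]$ with two blocks and weight $0$, which correspond to permutations with two cycles.

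\begin{theorem}\label{thm:linear}
Let $m,n\geq2$, and let $\alpha\in\Z_{\geq0}^m$ and $\beta\in\Z_{\geq0}^n$ have the same sum. Then
\[
[t]\ehr_{\T(\alpha,\beta)}(t)=\frac{1}{(m-1)!\,(n-1)!}\sum_{\substack{\sB_1\sB_2\in\CF(0,m,2)\\ \sC_1\sC_2\in\CF(0,n,2)}}\min\{\alpha(\sB_1),\alpha(\sB_2),\beta(\sC_1),\beta(\sC_2)\}.
\]
In particular, this coefficient is positive whenever all margins are positive.
\end{theorem}

\begin{corollary}\label{cor:birkhoff}
For every $n\geq2$,
\[
[t]\ehr_{\mathcal B_n}(t)=\sum_{k=1}^{n-1}\frac{n-k}{k^2}.
\]
\end{corollary}

For $m=2$, Theorem \ref{thm:linear} is the case $k=2$ of Theorem \ref{thm:FM}; for $m,n\geq3$ it is new, to our knowledge.
The closest earlier results concern other families.
Castillo and Liu \cite{CL} and Jochemko and Ravichandran \cite{JR} proved positivity of the linear coefficient for generalized permutohedra.
Ferroni, Morales, and Panova \cite{FMP1} computed the linear coefficient of the order polynomial of a skew shape, where the same Beta values appear as in Section \ref{sec:linear}.
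We prove nothing here about the coefficients of $\ehr_{\mathcal B_n}(t)$ of degree two or more.

The remaining sections are organized as follows:
\begin{itemize}
\item In Section \ref{sec:objects}, we recall chain forests and their distinguished versions, and we recover every weighted Lah polynomial from one signed enumerator.
\item Section \ref{sec:zerofree} exhibits a region in which this enumerator does not vanish.
\item Section \ref{sec:circle} contains the proof of Theorem \ref{thm:circle}.
\item In Section \ref{sec:linear}, we prove Theorem \ref{thm:linear} and Corollary \ref{cor:birkhoff}. We also show that Birkhoff polytopes have the largest linear coefficient for a given total sum.
\end{itemize}

\section{Toward the unit circle: Signed chain forests}\label{sec:objects}

We follow the terminology of \cite{DMV}.
Table \ref{table} collects the notation used throughout.

\begin{table}[!ht]
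\centering
\caption{Notation}\label{table}
\begin{tabular}{|m{7em}|m{31em}|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
$\CF(q,n,k)$ & the chain forests of $[n]$ having $k$ blocks and weight $q$\\ \hline
$B(\F)$, $B_A(\F)$ & the blocks of $\F$, and those blocks contained in $A$\\ \hline
$y^{\overline{j}}$ & the rising factorial $y(y+1)\cdots(y+j-1)$\\ \hline
$\bz^S$ & the monomial $\prod_{i\in S}z_i$\\ \hline
$\Phi_n$, $\Phi_{n,k}$ & the signed enumerator, and its coefficient of $y^k$\\ \hline
$\D$ & the open unit disc in $\mathbb C$\\ \hline
$H_n$ & the harmonic number $1+\frac12+\dots+\frac1n$\\ \hline
\end{tabular}
\end{table}

\begin{definition}
A \defterm{chain forest} $\F=\sB_1\cdots\sB_k$ of $[n]$ is a partition of $[n]$ into linearly ordered blocks.
\begin{enumerate}
\item The first element of a block is its \defterm{leader}. We list the blocks by increasing leaders.
\item The \defterm{weight} of $\F$ is the number of elements that are smaller than the leader of their own block.
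\item We write $\CF(q,n,k)$ for the set of chain forests of $[n]$ with $k$ blocks and weight $q$.
\end{enumerate}
\end{definition}

Reading blocks as cycles identifies $\CF(0,n,k)$ with the permutations of $[n]$ having $k$ cycles.
A forest of weight $0$ is built by inserting $1,2,\dots,n$ in turn.
The element $j$ either starts a new block or is placed directly after one of the $j-1$ earlier elements.
Hence
\begin{equation}\label{eq:stirling}
\sum_k|\CF(0,n,k)|\,y^k=y^{\overline n}.
\end{equation}
The cyclic shifts of a block $\sB$ have weights $0,1,\dots,|\sB|-1$, each occurring once.
So $W(q,n,k,\bc)=|\CF(q,n,k)|$ when $\bc=(1,\dots,1)$.
For general $\bc$, the definition of $W$ gives
\begin{equation}\label{eq:lah}
p_{k,\bc}(z)=\sum_{\F\in\CF(0,n,k)}\ \prod_{\sB\in B(\F)}\frac{1-z^{\bc(\sB)}}{1-z}.
\end{equation}

\begin{example}
Let $\bc=(1,1,2)$ and $k=2$.
The forests in $\CF(0,3,2)$ are $[1,2][3]$, $[1,3][2]$, and $[1][2,3]$.
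Therefore
\[
p_{2,\bc}(z)=(1+z)^2+2(1+z+z^2)=3+4z+3z^2.
\]
Its roots $(-2\pm i\sqrt5)/3$ have modulus $1$.
\end{example}

Each summand in \eqref{eq:lah} has its roots on the unit circle, but this property is not preserved by addition.
We will instead work with the following objects.

\begin{definition}
An \defterm{$A$-distinguished chain forest} of $[n]$ is a pair $(\F,A)$, where $\F$ is a chain forest of weight $0$ and $A\subseteq[n]$ is a union of blocks of $\F$.
Its \defterm{sign} is $(-1)^{|B_A(\F)|}$.
The \defterm{signed enumerator} is
\[
\Phi_n(y;\bz)=\sum_{(\F,A)}(-1)^{|B_A(\F)|}\,y^{|B(\F)|}\,\bz^A=\sum_{k=1}^n\Phi_{n,k}(\bz)\,y^k,
\]
where $\bz=(z_1,\dots,z_n)$ and the first sum runs over all such pairs.
\end{definition}

Apart from the order in which blocks are listed, these are the objects and signs of \cite[Section 2]{DMV}.
Part (1) below is a generating function form of the signed count given there.

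\begin{proposition}\label{prop:signed}
Let $n\geq1$.
\begin{enumerate}
\item We have
\[
\Phi_n(y;\bz)=\sum_{A\subseteq[n]}(-y)^{\overline{|A|}}\;y^{\overline{n-|A|}}\;\bz^A.
\]
In particular, $\Phi_n$ is symmetric in $z_1,\dots,z_n$ and has degree at most one in each of them.
\item For all $\bc\in\Z_{>0}^n$ and $1\leq k\leq n$,
\[
\Phi_{n,k}(z^{c_1},\dots,z^{c_n})=(1-z)^k\,p_{k,\bc}(z).
\]
\item We have $\Phi_{n,n}(\bz)=\prod_{i=1}^n(1-z_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $A$, a distinguished forest consists of a weight $0$ forest on $A$ and one on its complement.
Each block of the first contributes $-y$, and each block of the second contributes $y$.
Applying \eqref{eq:stirling} twice proves (1).

For fixed $\F$, each block may be placed in $A$ or left out, independently of the others. Thus
\[
\Phi_{n,k}(\bz)=\sum_{\F\in\CF(0,n,k)}\ \prod_{\sB\in B(\F)}(1-\bz^{\sB}).
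\]
Comparing with \eqref{eq:lah} proves (2), and taking $k=n$ proves (3).
\end{proof}

\section{A zero-free region for the signed enumerator}\label{sec:zerofree}

For $n\geq1$ the quotient $\Phi_n(y;\bz)/y$ is a polynomial.
We show that it does not vanish when $\re y\geq0$ and $\bz\in\D^n$, and then pass to its coefficients.

\subsection{The diagonal specialization}

Put $\varphi_n(y,z)=\Phi_n(y;z,\dots,z)$ and $\varphi_0=1$.
These are degenerate Meixner polynomials, and the recurrence in the next proof is their classical one.

\begin{lemma}\label{lem:diagonal}
If $n\geq1$ and $z\in\D$, then every root of the polynomial $y\mapsto\varphi_n(y,z)/y$ has negative real part.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:signed}(1),
\[
G(u):=\sum_{n\geq0}\varphi_n\frac{u^n}{n!}=(1-uz)^{y}(1-u)^{-y}.
\]
Write $Y=(1-z)y$.
Then $(1-u)(1-uz)G'(u)=YG(u)$.
Comparing coefficients gives $\varphi_1=Y$ and
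\[
\varphi_{n+1}=\bigl(Y+n(1+z)\bigr)\varphi_n-n(n-1)z\,\varphi_{n-1}\qquad(n\geq1).
\]
The case $n=1$ of the lemma is now clear, so let $n\geq2$.

Choose $\zeta\in\D$ with $\zeta^2=z$.
Let $J$ be the tridiagonal matrix of size $n-1$ with entries
\[
J_{jj}=j(1+\zeta^2),\qquad J_{j,j+1}=J_{j+1,j}=\zeta\sqrt{j(j+1)}.
\]
Expanding the determinant along its last row reproduces the recurrence, so $\varphi_n/y=(1-z)\det(YI+J)$.

Suppose this vanishes, and take a unit vector $\xi\in\mathbb C^{n-1}$ with $(YI+J)\xi=0$.
Pairing with $\overline\xi$ gives $-Y=(1+\zeta^2)d+\zeta s$, where
\[
d=\sum_{j=1}^{n-1}j|\xi_j|^2>0,\qquad s=2\sum_{j=1}^{n-2}\sqrt{j(j+1)}\,\re(\overline{\xi_j}\,\xi_{j+1}).
\]
Since $2\sqrt{j(j+1)}\,|\xi_j||\xi_{j+1}|\leq j|\xi_j|^2+(j+1)|\xi_{j+1}|^2$, we have $|s|\leq2d$.
Dividing by $1-z=(1-\zeta)(1+\zeta)$, we obtain
\[
-y=\frac{2d+s}{4}\cdot\frac{1+\zeta}{1-\zeta}+\frac{2d-s}{4}\cdot\frac{1-\zeta}{1+\zeta}.
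\]
Both fractions involving $\zeta$ have positive real part, because $|\zeta|<1$.
Their coefficients are nonnegative and add up to $d>0$.
Hence $\re y<0$.
\end{proof}

\subsection{From one variable to many}

We use the Grace--Walsh--Szeg\H{o} theorem in the manner familiar from Lee--Yang theory (see \cite{BB}).

\begin{theorem}[Grace--Walsh--Szeg\H{o}; see {\cite[Section 3.4]{RS}}]\label{thm:GWS}
Let $f\in\mathbb C[z_1,\dots,z_n]$ be symmetric and of degree at most one in each variable.
For every $\bz\in\D^n$ there is a $z\in\D$ with $f(\bz)=f(z,\dots,z)$.
\end{theorem}

\begin{proposition}\label{prop:polydisc}
Let $\bz\in\D^n$. Then $\Phi_{n,k}(\bz)\neq0$ for $1\leq k\leq n$, and
\[
\re\frac{\Phi_{n,k+1}(\bz)}{\Phi_{n,k}(\bz)}>0\qquad\text{for }1\leq k<n.
\]
\end{proposition}

\begin{proof}
Let $f(y)=\Phi_n(y;\bz)/y$.
By Proposition \ref{prop:signed}(3), $f$ has degree exactly $n-1$.
Fix $y$ with $\re y\geq0$.
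By Proposition \ref{prop:signed}(1) and Theorem \ref{thm:GWS}, $f(y)$ is the value of the polynomial $\varphi_n/y$ at $(y,z)$ for some $z\in\D$.
This value is nonzero by Lemma \ref{lem:diagonal}.
So all roots of $f$ lie in the open left half-plane.

By the Gauss--Lucas theorem, the same holds for the roots $\rho_1,\dots,\rho_{n-k}$ of the derivative $f^{(k-1)}$.
Therefore $(k-1)!\,\Phi_{n,k}(\bz)=f^{(k-1)}(0)\neq0$.
For $k<n$ we also have
\[
k\,\frac{\Phi_{n,k+1}(\bz)}{\Phi_{n,k}(\bz)}=\frac{f^{(k)}(0)}{f^{(k-1)}(0)}=\sum_{j=1}^{n-k}\frac{-1}{\rho_j},
\]
and every summand on the right has positive real part.
\end{proof}

\section{Weighted Lah polynomials have their roots on the unit circle}\label{sec:circle}

Proposition \ref{prop:polydisc} excludes roots inside the circle, and a symmetry will exclude those outside.
We restate the result before proving it.

\begin{repcircle}
For all $\bc\in\Z_{>0}^n$ and $1\leq k\leq n$, every complex root of $p_{k,\bc}(z)$ lies on the unit circle.
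Moreover, for $1\leq k<n$, the zeros and poles of the rational function $(1-z)p_{k+1,\bc}(z)/p_{k,\bc}(z)$ are simple and alternate around the unit circle.
\end{repcircle}

\begin{proof}
If $z\in\D$, then $(z^{c_1},\dots,z^{c_n})\in\D^n$.
Propositions \ref{prop:signed}(2) and \ref{prop:polydisc} show that $p_{k,\bc}(z)\neq0$.
Every summand of \eqref{eq:lah} is palindromic of degree $\bc([n])-k$, so
\begin{equation}\label{eq:palindromic}
p_{k,\bc}(z)=z^{\bc([n])-k}\,p_{k,\bc}(1/z).
\end{equation}
Hence there are no roots with $|z|>1$ either. This proves Conjecture \ref{conj:circle}.

Now let $g(z)=(1-z)p_{k+1,\bc}(z)/p_{k,\bc}(z)$.
The same two propositions give $\re g>0$ on $\D$.
Equation \eqref{eq:palindromic} gives $g(1/z)=-g(z)$.
As $g$ has real coefficients, its finite values on the unit circle are purely imaginary.
So the rational function $b=(1-g)/(1+g)$ satisfies $|b|<1$ on $\D$ and $|b|=1$ on the circle.
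It is therefore a nonconstant finite Blaschke product, and its argument has strictly positive derivative along the circle.
The zeros of $g$ are the points where $b=1$, and its poles are the points where $b=-1$.
It follows that they are simple and alternate.
\end{proof}

\section{The linear Ehrhart coefficient of a transportation polytope}\label{sec:linear}

We now allow any number of rows.

\begin{replinear}
Let $m,n\geq2$, and let $\alpha\in\Z_{\geq0}^m$ and $\beta\in\Z_{\geq0}^n$ have the same sum. Then
\[
[t]\ehr_{\T(\alpha,\beta)}(t)=\frac{1}{(m-1)!\,(n-1)!}\sum_{\substack{\sB_1\sB_2\in\CF(0,m,2)\\ \sC_1\sC_2\in\CF(0,n,2)}}\min\{\alpha(\sB_1),\alpha(\sB_2),\beta(\sC_1),\beta(\sC_2)\}.
\]
\end{replinear}

With two rows, the signed expansion runs over the distinguished sets $A\subseteq[n]$.
With $m$ rows it runs over the maps $[n]\to[m]$.
We will show that, modulo $t^2$, its terms obey the insertion rule behind \eqref{eq:stirling}.
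As a consequence, maps with three or more values contribute nothing, and the rest combine into a sum over forests with two blocks.

\subsection{The signed expansion}

Fix $m\geq2$. For distinct $i,k\in[m]$, set
\[
\eta_{ik}=\frac{x_i}{x_i-x_k},\qquad \omega_i=\prod_{j\neq i}\eta_{ij},\qquad \theta_k=x_k\frac{\partial}{\partial x_k}.
\]
Let $\Y$ be the $\Q$-algebra of rational functions generated by the $\eta_{ik}$.
Since $\eta_{ki}=1-\eta_{ik}$, it is spanned by monomials in the $\eta_{ik}$ with $i<k$.
It is closed under every $\theta_k$, because $\theta_i\eta_{ik}=-\theta_k\eta_{ik}=\eta_{ik}\eta_{ki}$.

We expand the elements of $\Y$ as power series in $x_2/x_1,\dots,x_m/x_{m-1}$, so that $\eta_{ik}=\sum_{j\geq0}(x_k/x_i)^j$ for $i<k$.
Write $\CT$ for the constant term.
For $g\in\Y$, a vector $v\in\Z^m$ with sum zero, and a positive integer $t$, define
\[
E_v(g)=\CT\bigl(x^{tv}g\bigr).
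\]
The series $\theta_k(x^{tv}g)$ has no constant term, so
\begin{equation}\label{eq:parts}
E_v(\theta_kg)=-t\,v_k\,E_v(g).
\end{equation}

Let $h_b$ be the complete homogeneous symmetric polynomial of degree $b$ in $x_1,\dots,x_m$.
The partial fraction expansion of $\prod_i(1-ux_i)^{-1}$ gives $h_b=\sum_i\omega_ix_i^b$ for $b\geq0$.
In particular $\sum_i\omega_i=1$, which is the identity used in Good's proof of Dyson's conjecture \cite{Good}.
The number $\ehr_{\T(\alpha,\beta)}(t)$ is the coefficient of $x^{t\alpha}$ in $\prod_jh_{t\beta_j}$.
Writing $e_1,\dots,e_m$ for the standard basis vectors, we obtain
\begin{equation}\label{eq:expansion}
\ehr_{\T(\alpha,\beta)}(t)=\sum_{\psi:[n]\to[m]}E_{v(\psi)}\bigl(\omega_{\psi(1)}\cdots\omega_{\psi(n)}\bigr),\qquad v(\psi)=\sum_{j=1}^n\beta_je_{\psi(j)}-\alpha.
\end{equation}

For a permutation $\sigma=\sigma_1\cdots\sigma_m$ of $[m]$, let $\ev_\sigma:\Y\to\Q$ be the limit as all ratios $x_{\sigma_{j+1}}/x_{\sigma_j}$ tend to $0$.
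This is a ring homomorphism.
It sends $\eta_{ik}$ to $1$ if $i$ precedes $k$ in $\sigma$, and to $0$ otherwise.
In particular, $\ev_\sigma(\omega_i)=0$ unless $i=\sigma_1$.

\begin{lemma}\label{lem:constant}
For every $g\in\Y$, the function $E_v(g)$ is a polynomial in $t$.
If $\ev_\sigma(g)=0$ for all $\sigma$, then this polynomial is divisible by $t$.
\end{lemma}

\begin{proof}
First let $g=\prod_{(i,k)\in G}\eta_{ik}$, where $G$ is a multiset of pairs with $i<k$.
Then $E_v(g)$ counts the lattice points in the $t$th dilate of the flow polytope
\[
\Bigl\{f\in\R_{\geq0}^G:\ \sum_{(i,k)\in G}f_{(i,k)}(e_i-e_k)=v\Bigr\}.
\]
This set is bounded because $G$ is acyclic, and its vertices are integral by total unimodularity.
So $E_v(g)$ is a polynomial, with constant term $1$ if the polytope is nonempty and $0$ otherwise.
By Farkas' lemma, the polytope is nonempty exactly when $v\in K_G^*$, where
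\[
K_G=\{u\in\R^m:\ u_i\geq u_k\text{ for all }(i,k)\in G\}
\]
and $K^*=\{v:\langle v,u\rangle\geq0\text{ for all }u\in K\}$ denotes the dual of a cone $K$.

Let $K_\sigma$ be the set of $u$ with $u_{\sigma_1}\geq\dots\geq u_{\sigma_m}$, where the $j$th inequality is strict if $\sigma_j>\sigma_{j+1}$.
These half-open cones partition $\R^m$.
A point of $K_\sigma$ lies in $K_G$ exactly when $i$ precedes $k$ in $\sigma$ for all $(i,k)\in G$.
In terms of indicator functions,
\[
[K_G]=\sum_\sigma\ev_\sigma(g)\,[K_\sigma].
\]
There is a linear map $\mathcal D$ on the span of the indicator functions of closed polyhedral cones such that $\mathcal D[K]=[K^*]$ for every such cone \cite[Section IV.1]{Bar}.
Each $[K_\sigma]$ lies in this span, by inclusion--exclusion.
Applying $\mathcal D$ and evaluating at $v$ gives
\[
E_v(g)\big|_{t=0}=\sum_\sigma\ev_\sigma(g)\cdot\bigl(\mathcal D[K_\sigma]\bigr)(v).
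\]
The monomials $g$ span $\Y$, so polynomiality and this identity extend to all of $\Y$ by linearity.
\end{proof}

\subsection{An insertion rule}

The next lemma rests on the fact that the $\omega_i$ have constant logarithmic Jacobian.
This goes back to Wilson's proof of Dyson's conjecture \cite{Wil}; we include the computation.

\begin{lemma}\label{lem:fields}
For each $i\in[m]$ there is a derivation $X_i=\sum_{k<m}\kappa_{ik}\theta_k$, with $\kappa_{ik}\in\Y$, such that
\[
\sum_{k<m}\theta_k\kappa_{ik}=0\qquad\text{and}\qquad X_i\omega_j=\omega_j(\delta_{ij}-\omega_i)\quad\text{for all }j\in[m].
\]
\end{lemma}

\begin{proof}
Let $M$ be the $m\times m$ matrix with $M_{jk}=\theta_k\omega_j/\omega_j$.
Then $M_{jk}=-\eta_{kj}$ for $k\neq j$, and $M_{jj}=\sum_{k\neq j}\eta_{kj}$.
Put $w_j=1/x_j$, so that $\eta_{kj}=w_j/(w_j-w_k)$.
For a column vector $f$ over $\Q(x_1,\dots,x_m)$ we have
\[
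(Mf)_j=\sum_{k\neq j}w_j\,\frac{f_j-f_k}{w_j-w_k}.
\]
In particular, $M$ kills the all-ones vector $\mathbf 1$.
For $1\leq d\leq m-1$, let $w^d=(w_1^d,\dots,w_m^d)$, and let $P_s=\sum_kw_k^s$. Then
\[
(Mw^d)_j=\sum_{s=0}^{d-1}w_j^{d-s}(P_s-w_j^s)=(m-d)\,w_j^d+\sum_{s=1}^{d-1}P_s\,w_j^{d-s}.
\]
The vectors $\mathbf 1,w^1,\dots,w^{m-1}$ form a basis, by the Vandermonde determinant.
So the map induced by $M$ modulo $\mathbf 1$ is triangular, with determinant $(m-1)!$.
Its matrix in the basis $e_1,\dots,e_{m-1}$ is $\overline M=(M_{jk}-M_{mk})_{j,k<m}$.

For $i,k<m$, let $\kappa_{ik}=(\overline M^{-1})_{ki}$.
This is the $(i,k)$ cofactor of $\overline M$ divided by $(m-1)!$, so it lies in $\Y$.
For distinct positive $x_1,\dots,x_m$, the matrix $\overline M$ is the Jacobian matrix of the functions $\log|\omega_j/\omega_m|$ with respect to the variables $\log x_k$, where $j,k<m$.
The rows of the cofactor matrix of any Jacobian matrix have divergence zero (Piola's identity \cite[Section 8.1.4]{Eva}).
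Hence $\sum_k\theta_k\kappa_{ik}=0$.

By construction, for $i<m$ and all $j\in[m]$,
\[
\frac{X_i\omega_j}{\omega_j}-\frac{X_i\omega_m}{\omega_m}=\delta_{ij}.
\]
Multiply by $\omega_j$ and sum over $j$.
Since $\sum_j\omega_j=1$, this gives $X_i\omega_m/\omega_m=-\omega_i$, and the formula for $X_i\omega_j$ follows.
Finally, $X_m=-(X_1+\dots+X_{m-1})$ has both properties, because $\sum_{i=1}^m(\delta_{ij}-\omega_i)=0$.
\end{proof}

For $f,g\in\Y$, write $f\equiv g$ if $t^2$ divides $E_v(f-g)$ for every $v\in\Z^m$ with sum zero.
For $a\in\Z_{\geq0}^m$, write $\omega^a=\prod_i\omega_i^{a_i}$ and $|a|=\sum_ia_i$.
We think of $a$ as the list of block sizes of a chain forest.
Of the $|a|$ positions directly after an existing element, exactly $a_i$ enlarge the $i$th block.

\begin{proposition}\label{prop:insertion}
If $a\in\Z_{\geq0}^m$ has at least two nonzero entries, then for every $i\in[m]$,
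\[
\omega^{a+e_i}\equiv\frac{a_i}{|a|}\,\omega^a.
\]
\end{proposition}

\begin{proof}
The two properties in Lemma \ref{lem:fields} give
\[
a_i\,\omega^a-|a|\,\omega^{a+e_i}=X_i\omega^a=\sum_{k<m}\theta_k(\kappa_{ik}\omega^a).
\]
By \eqref{eq:parts}, applying $E_v$ to the right-hand side yields $-t\sum_{k<m}v_kE_v(\kappa_{ik}\omega^a)$.
Two different $\omega_j$ occur in $\omega^a$, so $\ev_\sigma(\kappa_{ik}\omega^a)=0$ for every $\sigma$.
Lemma \ref{lem:constant} now supplies a second factor of $t$.
\end{proof}

For positive integers $r$ and $s$, put
\[
b(r,s)=\frac{(r-1)!\,(s-1)!}{(r+s-1)!}.
\]
The numerator counts the weight $0$ forests whose two blocks are prescribed sets of sizes $r$ and $s$.

\begin{corollary}\label{cor:reduction}
The following hold.
\begin{enumerate}
\item If $a$ has at least three nonzero entries, then $\omega^a\equiv0$.
\item If $i\neq k$ and $r,s\geq1$, then $\omega_i^r\omega_k^s\equiv b(r,s)\,\omega_i\omega_k$.
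\item For $n\geq1$, we have $\omega_i^n\equiv\omega_i-H_{n-1}\sum_{k\neq i}\omega_i\omega_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Proposition \ref{prop:insertion} to lower one nonzero exponent a step at a time.
Two other exponents stay nonzero throughout, and the final step from $1$ to $0$ produces the factor $0$.
Part (2) follows by induction on $r+s$, since $b$ is symmetric, $b(1,1)=1$, and $b(r+1,s)=\frac r{r+s}b(r,s)$.
For (3), the identity $\sum_k\omega_k=1$ and part (2) give
\[
\omega_i^{r+1}=\omega_i^r-\sum_{k\neq i}\omega_i^r\omega_k\equiv\omega_i^r-\frac1r\sum_{k\neq i}\omega_i\omega_k.
\]
Summing over $r=1,\dots,n-1$ finishes the proof.
\end{proof}

\subsection{The formula and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Write $L(\alpha,\beta)=[t]\ehr_{\T(\alpha,\beta)}(t)$, and let $N$ be the common sum of $\alpha$ and $\beta$.
Below, $\{S,S'\}$ runs over the unordered partitions of $[n]$ into two nonempty sets.
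Define
\[
U=\sum_{i\neq k}E_{Ne_i-\alpha}(\omega_i\omega_k),\qquad
V_{S,S'}=\sum_{i\neq k}E_{\beta(S)e_i+\beta(S')e_k-\alpha}(\omega_i\omega_k),
\]
where both sums are over ordered pairs $(i,k)$.
There is exactly one matrix with a single column and given row sums, so \eqref{eq:expansion} for one column reads $\sum_iE_{Ne_i-\alpha}(\omega_i)=1$.

Now sort the maps $\psi$ in \eqref{eq:expansion} by the size of their image, and apply Corollary \ref{cor:reduction}.
Modulo $t^2$, the constant maps contribute $1-H_{n-1}U$.
The maps whose nonempty fibers are $S$ and $S'$ contribute $b(|S|,|S'|)V_{S,S'}$.
All other maps contribute $0$. Therefore
\[
L(\alpha,\beta)=[t]\Bigl(\sum_{\{S,S'\}}b(|S|,|S'|)\,V_{S,S'}-H_{n-1}U\Bigr).
\]
The same computation for the two columns with sums $\beta(S)$ and $\beta(S')$ gives
\[
L\bigl(\alpha,(\beta(S),\beta(S'))\bigr)=[t]\,(V_{S,S'}-U).
\]
By \eqref{eq:stirling}, we have $\sum_{\{S,S'\}}b(|S|,|S'|)=|\CF(0,n,2)|/(n-1)!=H_{n-1}$.
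Combining these three facts,
\begin{equation}\label{eq:merge}
L(\alpha,\beta)=\frac1{(n-1)!}\sum_{\sC_1\sC_2\in\CF(0,n,2)}L\bigl(\alpha,(\beta(\sC_1),\beta(\sC_2))\bigr).
\end{equation}

Transposing matrices shows that $L(\alpha,\beta)=L(\beta,\alpha)$.
We may thus apply \eqref{eq:merge} again, this time to the rows of each summand, which leaves only $2\times2$ matrices.
For margins $(a,a')$ and $(c,c')$ with equal sums, the Ehrhart polynomial is $1+t\min\{a,a',c,c'\}$.
This gives the stated formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:birkhoff}]
Let $L_n=[t]\ehr_{\mathcal B_n}(t)$, so that $L_1=0$.
For $1\leq r<n$, the number of forests in $\CF(0,n,2)$ in which the block not containing $1$ has size $r$ is
\[
\binom{n-1}{r}(r-1)!\,(n-r-1)!=\frac{(n-1)!}{r}.
\]
Theorem \ref{thm:linear} therefore gives
\[
L_n=\sum_{r,s=1}^{n}\frac{\min\{r,s,n-r,n-s\}}{rs},
\]
where the terms with $r=n$ or $s=n$ vanish.
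For $r,s\leq n$, replacing $n$ by $n+1$ raises the minimum by $1$ if $r+s>n$, and leaves it unchanged otherwise.
Thus
\[
D_n:=L_{n+1}-L_n=\sum_{\substack{r,s\leq n\\ r+s>n}}\frac1{rs}.
\]
We have $D_1=1$.
Since $\sum_{r+s=n}\frac1{rs}=\frac{2}{n}H_{n-1}$, for $n\geq2$ we get
\[
D_n-D_{n-1}=\frac1{n^2}+\frac{2H_{n-1}}n-\sum_{r+s=n}\frac1{rs}=\frac1{n^2}.
\]
Hence $D_n=\sum_{k\leq n}k^{-2}$, and $L_n=D_1+\dots+D_{n-1}=\sum_{k<n}(n-k)/k^2$.
\end{proof}

\begin{example}
For $n=3,4,5,6$, the formula gives $\frac94$, $\frac{65}{18}$, $\frac{725}{144}$, and $\frac{3899}{600}$.
These agree with the known Ehrhart polynomials of $\mathcal B_n$ (see \cite{BP}).
\end{example}

\begin{remark}
The increment $D_n=\sum_{k\leq n}k^{-2}$ is also the expected cost of an optimal assignment in an $n\times n$ matrix of independent exponential variables of mean one.
This is Parisi's formula, proved in \cite{LW,NPS}.
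We have no direct explanation for the agreement.
\end{remark}

The formula also yields bounds that hold for all margins.

\begin{corollary}\label{cor:bounds}
Let $m,n\geq2$, and let $\alpha\in\Z_{>0}^m$ and $\beta\in\Z_{>0}^n$ have common sum $N$. Then
\[
H_{m-1}H_{n-1}\ \leq\ [t]\ehr_{\T(\alpha,\beta)}(t)\ \leq\ [t]\ehr_{\mathcal B_N}(t)\ <\ \frac{\pi^2}{6}N.
\]
\end{corollary}

\begin{proof}
Every minimum in Theorem \ref{thm:linear} is at least $1$, which gives the first inequality.
For the second, append zeros to $\alpha$ and $\beta$ until both have length $N$.
This does not change the Ehrhart polynomial.
The right-hand side of Theorem \ref{thm:linear} is a concave function of $(\alpha,\beta)$, and it is invariant under permuting the entries of either vector.
Averaging $(\alpha,\beta)$ over all such permutations produces the margins of $\mathcal B_N$, so Jensen's inequality applies.
The last inequality follows from Corollary \ref{cor:birkhoff}.
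\end{proof}

\end{document}
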